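\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathrm K}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Supp}{\operatorname{Supp}}

\title{Sharp Asymptotics for Exponential Sum Approximation\\ on a Compact Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic behavior, including the constant, of the error of best uniform approximation on a compact interval by sums of $n$ real exponentials. The result holds for every positive continuous weight and for a broad class of completely monotone functions. For $x^{-\alpha}$ the error is asymptotic to $Cn^{\alpha-1/2}q^{2n}$ with explicit $C$ and $q$, while the known upper bound is $O(n^{\alpha}q^{2n})$. We also find the limiting distribution of the exponents. Both results come from an asymptotic analysis of interpolation by exponential sums at arbitrary nodes, for which we establish a formula of Szeg\H{o} type. No orthogonal polynomials are available for this problem, and we work instead with an extremal problem for positive measures.
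\end{abstract}

\section{Introduction and statement of the results}

\subsection{Introduction}

The error of best rational approximation is known with great precision for many functions. Gonchar \cite{Go} found its $n$-th root asymptotics for Markov functions, that is, for Cauchy transforms of positive measures, and Gonchar and Rakhmanov \cite{GR} treated the exponential function on a half-line. Exact constants were obtained later, see for instance \cite{An,Ap,St}. Much of this theory rests on the fact that the denominator of a rational interpolant is an orthogonal polynomial.

When the Cauchy transform is replaced by the Laplace transform, Markov functions become completely monotone functions and rational functions become exponential sums. Such sums are a basic tool for separating variables in high dimension \cite{BM,BH} and for replacing a memory kernel by a finite system of differential equations \cite{BB}. Their qualitative theory resembles the rational one \cite{Ka,Br}. Much less is known about the size of the error, because the exponents of an interpolating sum are in general not described by any linear orthogonality relations.

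The purpose of this work is to obtain the exact asymptotics of this error on a compact interval.

\subsection{Completely monotone functions and exponential sums}

Let $\mu$ be a positive measure on $(0,\infty)$ such that
\begin{equation}\label{f}
f(x)=\int e^{-xt}\,d\mu(t)
\end{equation}
is finite for all $x>0$. Let $\E_n$ be the set of sums $\sum_{k=1}^nc_ke^{-t_kx}$ with real $c_k$ and $t_k$. Fix $0<a<b<\infty$. For a continuous weight $w>0$ on $[a,b]$ we set
\[
E_n(f,w)=\inf_{p\in\E_n}\ \max_{x\in[a,b]}w(x)\,|f(x)-p(x)|,\qquad E_n(f)=E_n(f,1).
\]
Let $\K$ and $\K'$ be the complete elliptic integrals of the first kind with moduli $a/b$ and $\sqrt{1-a^2/b^2}$, and put
\[
q=\exp(-\pi \K/\K').
\]
Building on an argument of Braess and Saff \cite[Theorem VI.3.4]{Br}, Braess and Hackbusch \cite{BH} proved that
\begin{equation}\label{BH}
E_n(f)\leq 8f(0)\,q^{2n}
\end{equation}
whenever $f(0)$ is finite; see also the account in \cite[Section 1]{Ko}. After a translation by $1/n$ this gives $E_n(x^{-\alpha})=O(n^{\alpha}q^{2n})$ for $\alpha>0$. For $1/x$, numerical results led them to conjecture that the factor $n$ should be $n^{1/2}$.

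More recently, Koyama \cite{Ko} obtained geometric upper bounds for measures with compact support in $(0,\infty)$, and the error for $x^{-\alpha}$ on the half-line $[1,\infty)$ was shown in \cite{SG} to be $\exp(-\pi\sqrt{2\alpha n}+o(\sqrt n))$. To our knowledge, neither the exact order nor the constant has been determined on a compact interval, even for $1/x$.

We work under the following hypothesis.

\begin{assumption}\label{ass}\
\begin{itemize}
\item[{\rm (1)}] For large $t$ the measure $\mu$ has a positive density $\rho(t)$, and there is $\alpha\in\R$ such that $\rho(st)/\rho(t)\to s^{\alpha-1}$ as $t\to\infty$, for every $s>0$.
\item[{\rm (2)}] There is $\beta\geq0$ such that, for every $T>0$, we have $d\mu(t)\geq c_T\,t^{\beta}dt$ on $(0,T]$ for some $c_T>0$.
\end{itemize}
\end{assumption}

No smoothness is required of $\rho$. The assumption holds for $x^{-\alpha}$ with $\alpha>0$, where $\rho(t)=t^{\alpha-1}/\Gamma(\alpha)$. It also holds for $\log(1+1/x)$, where $\rho(t)=(1-e^{-t})/t$, and for $e^xK_0(x)$, where $\rho(t)=(t^2+2t)^{-1/2}$.

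\subsection{Statement of the result}

Introduce a probability measure on $[a,b]$ and a decreasing function on $[0,\infty)$ by
\begin{equation}\label{star}
d\lambda_*(x)=\frac{b}{\K'}\frac{dx}{\sqrt{(x^2-a^2)(b^2-x^2)}},\qquad
h_*(y)=\frac{\pi b}{\K'}\frac{1}{\sqrt{(a^2+y^2)(b^2+y^2)}}.
\end{equation}

\begin{theorem}\label{main}
Suppose that Assumption \ref{ass} holds.
\begin{itemize}
\item[{\rm (a)}] As $n\to\infty$,
\[
E_n(f,w)\sim 4\sqrt{\pi n}\;\rho(2n)\,q^{2n}\,
\exp\left\{\int\log w\,d\lambda_*+\gamma_\alpha\right\},
\]
where
\[
\gamma_\alpha=\frac1\pi\int_0^\infty h_*(y)\log\Big(h_*(y)^{\alpha-1}|h_*'(y)|^{1/2}\Big)dy.
\]
\item[{\rm (b)}] Suppose that $p_n\in\E_n$ agrees with $f$ at $2n$ distinct points of $[a,b]$ and that $\max_{[a,b]}|f-p_n|=O(E_n(f))$. Then the exponents $t_1,\ldots,t_n$ of $p_n$ satisfy
\[
\frac1n\sum_{k=1}^n\delta_{t_k/(2n)}\longrightarrow\frac1\pi\,h_*^{-1}(s)\,\mathbf 1_{(0,h_*(0))}(s)\,ds
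\]
weakly, where $h_*^{-1}$ is the inverse function of $h_*$.
\end{itemize}
\end{theorem}

The best approximation to $f$ for $w=1$ exists, and its error has an alternant of length $2n+1$ \cite[Chapter VI]{Br}. Part (b) therefore applies to it. Part (a) gives the following for the powers of $x$.

\begin{corollary}
For every $\alpha>0$,
\[
\lim_{n\to\infty}\frac{E_n(x^{-\alpha})}{n^{\alpha-1/2}\,q^{2n}}=\frac{2^{\alpha+1}\sqrt\pi}{\Gamma(\alpha)}\,e^{\gamma_\alpha}.
\]
In particular, $E_n(1/x)$ has exact order $n^{1/2}q^{2n}$ and $E_n(1/\sqrt x)$ has exact order $q^{2n}$.
\end{corollary}

With $x=r^2$, the case $\alpha=1/2$ is the best approximation of the Coulomb potential $1/r$ by $n$ Gaussians on a spherical shell.

\subsection{Generalizations and variations}

\subsubsection{More general densities}

If one asks only for the geometric rate, then a weak lower bound on $\mu$ suffices. This gives an analogue of Gonchar's theorem on Markov functions.

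\begin{corollary}\label{root}
Let $f$ be given by \eqref{f}. Suppose that for every $\varepsilon>0$ we have $d\mu(t)\geq e^{-\varepsilon t}dt$ on some half-line $[T_\varepsilon,\infty)$. Then $E_n(f)^{1/n}\to q^2$.
\end{corollary}

\subsubsection{Translations}

The set $\E_n$ is invariant under translations and under multiplication by $e^{-cx}$. Theorem \ref{main} (a) therefore also covers $e^{-cx}f(x+x_0)$ with $x_0>-a$, through a change of interval and weight. The function $e^{-x}/x$, whose density is $\mathbf 1_{t>1}$, shows in this way that Assumption \ref{ass} (2) cannot simply be dropped. Its density agrees with that of $1/x$ for large $t$, but its constant is different.

\subsection{Open problems}

Our lower bound counts real zeros, so it says nothing about sums with complex exponents. It would be interesting to know whether they lead to a smaller constant. We also leave aside discrete measures $\mu$, for which $f$ is a Dirichlet series. The construction of Section \ref{seclower} needs a density.

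\subsection{Strategy of the proof}

In Section \ref{secext} we recall that interpolation by exponential sums is a generalized Gaussian quadrature for $\mu$. The discrete measure $\sigma$ of this quadrature solves an extremal problem among positive measures.

In Section \ref{secszego} we state Theorem \ref{general}, which concerns arbitrary interpolation nodes. It says that the error is asymptotic to a Blaschke product times an explicit Szeg\H{o} function. The Blaschke product already underlies \eqref{BH}, and the new point is the second factor. Theorem \ref{main} follows by choosing nodes for which the product nearly equioscillates.

In Section \ref{secproof} we prove Theorem \ref{general}. The nodes determine a critical frequency at each position $t$. Waves that oscillate more slowly are integrated almost exactly by $\sigma$. Waves that oscillate faster can be added to $\mu$ with almost no change in the interpolation data. The size of the error is decided by waves at the critical frequency. For the upper bound we integrate such a wave against $\mu-\sigma$. For the lower bound we subtract one from $\mu$ and restore positivity with its higher harmonics.

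\begin{remark}
Throughout we write $N=2n$ and $\HH=\{\re z>0\}$. For a measure or a function on $\R$, a hat denotes the Laplace transform, as in $\hat u(z)=\int u(t)e^{-zt}dt$. The letters $c,C$ denote positive constants independent of $N$.
\end{remark}

\section{An extremal problem for positive measures}\label{secext}

\subsection{Gaussian quadrature}

Let $X$ be a set of nodes $a\leq x_1<\cdots<x_N\leq b$, and let
\[
B(z)=B_X(z)=\prod_{j=1}^N\frac{z-x_j}{z+x_j}
\]
be the associated Blaschke product for $\HH$.

We use the following classical theorem \cite[Chapter II]{KS}. Given a Chebyshev system of $2n$ continuous functions on a compact interval and a finite positive measure with infinite support, there is a positive measure with exactly $n$ atoms, all interior, that gives the same integral to each function of the system.

Put $u=e^{-t}$ and apply this to the functions $u^{x_j-x_1}$ on $[0,1]$ and to the image of $e^{-x_1t}d\mu(t)$. We obtain
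\[
\sigma=\sum_{k=1}^nc_k\delta_{t_k},\qquad c_k>0,\quad t_k>0,
\]
such that $p_X=\hat\sigma$ agrees with $f$ on $X$. A nonzero element of $\E_m$ has at most $m-1$ real zeros. Hence $p_X$ is the only element of $\E_n$ with this property.

The same count gives the usual alternation bound: if $w(f-p_X)$ has alternating signs and modulus at least $d$ at $N+1$ points of $[a,b]$, then
\begin{equation}\label{alt}
E_n(f,w)\geq d.
\end{equation}
Indeed, a sum $p\in\E_n$ with smaller error would make $p-p_X\in\E_N$ change sign $N$ times.

\subsection{The extremal property}

The next proposition is a form of the Chebyshev--Markov inequalities \cite[Chapter III]{KS}. We include a direct proof.

\begin{proposition}\label{extremal}\
\begin{itemize}
\item[{\rm (a)}] Let $\tau$ be a positive measure on $(0,\infty)$ such that $\hat\tau$ is finite on $(0,\infty)$ and agrees with $f$ on $X$. Then
\[
\frac{f(x)-p_X(x)}{B(x)}\geq\frac{f(x)-\hat\tau(x)}{B(x)},\qquad x\in(0,\infty)\setminus X.
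\]
\item[{\rm (b)}] For every integer $l\geq0$ and every $0<x<a$,
\[
\int t^le^{-xt}d\sigma(t)\leq\int t^le^{-xt}d\mu(t).
\]
\end{itemize}
\end{proposition}

\begin{proof}
We first show the following. If $\tau$ is positive, $p\in\E_n$, and $g=\hat\tau-p$ vanishes at $N$ distinct points $z_j>0$, then
\begin{equation}\label{sign}
g(x)\prod_{j=1}^N(x-z_j)\geq0,\qquad x>0.
\end{equation}
If $t_1,\ldots,t_n$ are the exponents of $p$, then
\[
\prod_{k=1}^n(\partial+t_k)^2g(x)=\int\prod_{k=1}^n(t_k-t)^2e^{-xt}d\tau(t).
\]
When $\tau$ is carried by the $t_k$, the function $g$ belongs to $\E_n$ and has $N$ zeros, so it vanishes identically. Otherwise the right-hand side is positive for all $x>0$.

Now suppose that $(\partial+r_1)\cdots(\partial+r_m)g>0$ for some real $r_i$, and that $g$ has $m$ distinct zeros. By Rolle's theorem, these zeros are simple and there are no others. Moreover $g>0$ to the right of the last one. This follows by induction on $m$. The function $(\partial+r_m)g$ has $m-1$ zeros between those of $g$ and is positive beyond them, so $e^{r_mx}g$ increases beyond the last zero of $g$. This proves \eqref{sign}.

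Part (a) is \eqref{sign} with $p=p_X$. For (b), note that $f-p_X$ and all its derivatives tend to zero at $+\infty$. By Rolle's theorem each of these derivatives has $N$ distinct zeros in $[a,\infty)$. Apply \eqref{sign} to the measure $t^ld\mu(t)$ and the sum $(-1)^lp_X^{(l)}$, and recall that $N$ is even.
\end{proof}

\section{A Szeg\H{o} formula for the interpolation error}\label{secszego}

\subsection{The Szeg\H{o} function}

For a probability measure $\lambda$ on $[a,b]$, define the even function
\[
h_\lambda(y)=\int\frac{2x}{x^2+y^2}\,d\lambda(x),\qquad y\in\R.
\]
It is strictly decreasing on $[0,\infty)$, where its integral is $\pi$. The two functions
\begin{equation}\label{hbounds}
(1+y^2)\,h_\lambda(y)\qquad\text{and}\qquad-\frac{(1+y^2)^2}{y}\,h_\lambda'(y)
\end{equation}
are real analytic on $\R\cup\{\infty\}$. They are bounded above and below by positive constants depending only on $a$ and $b$. In the uniform norm, they depend continuously on $\lambda$ for the weak topology.

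With $\alpha$ as in Assumption \ref{ass}, put
\begin{equation}\label{D}
m_\lambda(y)=h_\lambda(y)^{\alpha-1}|h'_\lambda(y)|^{1/2},\qquad
D_\lambda(z)=\exp\left\{\frac{2z}{\pi}\int_0^\infty\frac{\log m_\lambda(y)}{z^2+y^2}\,dy\right\}.
\end{equation}
Thus $D_\lambda$ is the outer function in $\HH$ that is positive on $(0,\infty)$ and satisfies $|D_\lambda(iy)|=m_\lambda(y)$.

By \eqref{hbounds}, $m_\lambda(y)$ is $|y|^{1/2}(1+y^2)^{-\alpha}$ times a positive real analytic function on $\R\cup\{\infty\}$. Hence
\begin{equation}\label{Dfactor}
D_\lambda(z)=z^{1/2}(1+z)^{-2\alpha}\,\widetilde D_\lambda(z),
\end{equation}
where $\widetilde D_\lambda$ is holomorphic and has no zeros in a neighborhood of the closure of $\HH$ in the Riemann sphere. Moreover $D_\lambda(x)$ is jointly continuous in $\lambda$ and $x\in[a,b]$. In particular it is bounded above and below there.

\subsection{Asymptotics for arbitrary nodes}

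Let $\lambda_X=\frac1N\sum_j\delta_{x_j}$. No separation between the nodes is assumed in the following theorem.

\begin{theorem}\label{general}
Suppose that Assumption \ref{ass} holds.
\begin{itemize}
\item[{\rm (a)}] As $N\to\infty$,
\[
f(x)-p_X(x)=\sqrt{2\pi N}\,\rho(N)\,B_X(x)\,D_{\lambda_X}(x)\,\big(1+o(1)\big),
\]
uniformly in $x\in[a,b]$ and in all sets $X\subset[a,b]$ of $N$ nodes.
\item[{\rm (b)}] If $\lambda_X\to\lambda$ weakly along a sequence of such sets with $N\to\infty$, then the exponents of $p_X$ satisfy
\[
\frac1n\sum_{k=1}^n\delta_{t_k/N}\longrightarrow\frac1\pi\,h_\lambda^{-1}(s)\,\mathbf 1_{(0,h_\lambda(0))}(s)\,ds.
\]
\end{itemize}
\end{theorem}

\begin{remark}
As a check, take $f(x)=1/x$ and let $x$ and all the nodes tend to $1$. Then $e^{-t}d\sigma(t)$ becomes the Gauss--Laguerre rule, whose remainder formula gives $(f-p_X)/B\to4^n(n!)^2/(2n)!\sim\sqrt{\pi n}$. This agrees with (a), since $D_{\delta_1}(z)=2z^{1/2}(1+z)^{-2}$ in this case.
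\end{remark}

\subsection{Choice of the nodes and proof of Theorem \ref{main}}

The function
\[
\zeta(z)=\exp\left\{-\frac{\pi b}{\K'}\int_z^\infty\frac{du}{\sqrt{(u^2-a^2)(u^2-b^2)}}\right\}
\]
is the classical conformal map from $\HH\setminus[a,b]$ onto the annulus $q<|\zeta|<1$. Its boundary values on $[a,b]$ are $qe^{\pm i\vartheta(x)}$, where $\vartheta(x)=\pi\lambda_*([x,b])$. The function $\log|\zeta|$ is therefore subharmonic in $\HH$, vanishes on the boundary, and has Riesz measure $\lambda_*$. Hence
\begin{equation}\label{green}
\log|\zeta(z)|=\int\log\left|\frac{z-x}{z+x}\right|d\lambda_*(x).
\end{equation}
Taking normal derivatives on the imaginary axis gives $h_{\lambda_*}=h_*$. By \eqref{D} and Fubini's theorem,
\begin{equation}\label{gamma}
\int\log D_{\lambda_*}\,d\lambda_*=\gamma_\alpha.
\end{equation}

The next lemma uses a device familiar from the theory of weighted Chebyshev polynomials, see \cite{Wi}.

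\begin{lemma}\label{nodes}
Let $\log V(x)=\sum_{k=0}^dv_k\cos k\vartheta(x)$ with real $v_k$. For all large $N$ there is a set $X$ of $N$ nodes such that $\lambda_X\to\lambda_*$ and, uniformly on $[a,b]$,
\[
V(x)B_X(x)=2e^{v_0}q^N\cos\phi_N(x)\,\big(1+o(1)\big).
\]
Here $\phi_N$ is continuous and decreases from $N\pi$ to $0$.
\end{lemma}

\begin{proof}
Put
\[
\Phi(\zeta)=\zeta^N\exp\left\{\sum_{k=1}^dv_k\frac{\zeta^k-\zeta^{-k}}{q^{-k}-q^k}\right\},\qquad
U(z)=\Phi\big(\zeta(z)\big)+\Phi\big(q^2/\zeta(z)\big).
\]
The two boundary values of $U$ on $[a,b]$ coincide, so $U$ is holomorphic in $\HH$. On $[a,b]$ it equals $2q^Ne^{v_0}V^{-1}\cos\phi_N$, where $\phi_N$ is $N\vartheta$ plus a fixed sine polynomial in $\vartheta$. For large $N$ this phase is strictly monotone. Let $X$ consist of the $N$ zeros of $\cos\phi_N$. Then $\lambda_X\to\lambda_*$.

On the boundary of $\HH$ we have $|\Phi(\zeta)|=1$ and $U=\Phi(\zeta)+O(q^{2N})$. By the argument principle $U$ has exactly $N$ zeros in $\HH$, so $U/B_X$ has none. Apply the maximum principle to this quotient and to its reciprocal. Since the quotient is positive on $(0,\infty)$, it equals $1+O(q^{2N})$ there.
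\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Given $\varepsilon>0$, choose $V$ as in Lemma \ref{nodes} with $|\log V-\log(wD_{\lambda_*})|\leq\varepsilon$ on $[a,b]$. For the nodes of that lemma, Theorem \ref{general} (a) gives
\begin{equation}\label{equi}
w\,(f-p_X)=2\sqrt{2\pi N}\,\rho(N)\,q^Ne^{v_0}\,\frac{wD_{\lambda_*}}{V}\,\cos\phi_N\,\big(1+o(1)\big).
\end{equation}
This bounds $E_n(f,w)$ from above. It also bounds it from below by \eqref{alt}, because $\cos\phi_N$ takes the values $\pm1$ alternately at $N+1$ points. By \eqref{gamma}, the number $v_0=\int\log V\,d\lambda_*$ is within $\varepsilon$ of $\int\log w\,d\lambda_*+\gamma_\alpha$. Let $\varepsilon\to0$.

(b) We have $p_n=p_X$ for some set $X$ of $N$ nodes. By part (a) and Theorem \ref{general} (a), $|B_X|\leq Cq^N$ on $[a,b]$. Hence $|B_X|\leq C|\zeta|^N$ in $\HH\setminus[a,b]$. Every weak limit point $\lambda$ of the measures $\lambda_X$ therefore satisfies
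\[
\int\log\left|\frac{z-x}{z+x}\right|d\lambda(x)\leq\log|\zeta(z)|,\qquad z\in\HH\setminus[a,b].
\]
Both sides vanish on the imaginary axis, and comparing normal derivatives gives $h_\lambda\geq h_*$. These two functions have the same integral, so they are equal. The claim follows from Theorem \ref{general} (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{root}]
Let $q_\varepsilon$ be the value of $q$ for the interval $[a+\varepsilon,b+\varepsilon]$. For small $\varepsilon>0$, the bound \eqref{BH} applied to $f(\cdot+\varepsilon)$ gives $E_n(f)\leq8f(\varepsilon)q_{-\varepsilon}^{2n}$.

For the lower bound, let $d\mu_1=e^{-\varepsilon t}\mathbf 1_{t\geq T_\varepsilon}dt\leq d\mu$. Its transform is $f_1(x)=e^{-T_\varepsilon(x+\varepsilon)}/(x+\varepsilon)$. Apply \eqref{equi} to $1/x$ on $[a+\varepsilon,b+\varepsilon]$, translate, and multiply by $e^{-T_\varepsilon(x+\varepsilon)}$. We obtain nodes $X\subset[a,b]$ and a positive measure $\sigma_1$ such that $f_1-\hat\sigma_1$ vanishes on $X$. At $N+1$ points where $B_X$ alternates in sign, this difference has the sign of $B_X$ and modulus at least $cq_\varepsilon^{2n}$.

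Proposition \ref{extremal} (a) with $\tau=\sigma_1+\mu-\mu_1$ shows that $f-p_X$ has the same property. By \eqref{alt}, $E_n(f)\geq cq_\varepsilon^{2n}$. Let $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{secproof}

By compactness it is enough to consider a sequence of node sets with $\lambda_X\to\lambda$. We write $h,m,D$ for $h_\lambda,m_\lambda,D_\lambda$, and $h_N$ for $h_{\lambda_X}$. Both sides of the formula in (a) vanish on $X$, and $D_{\lambda_X}\to D$ uniformly on $[a,b]$. So (a) amounts to showing that
\begin{equation}\label{goal}
R_N(x)=\frac{f(x)-p_X(x)}{\sqrt{2\pi N}\,\rho(N)\,B(x)\,D(x)}\longrightarrow1
\end{equation}
uniformly for $x\in[a,b]\setminus X$.

\subsection{Rescaling and oscillating functions}

\subsubsection{The rescaled measures}

Let $\mu_N$ and $\sigma_N$ be the images of $\mu$ and $\sigma$ under $t\mapsto s=t/N$, divided by $N\rho(N)$. Put
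\[
J=(0,h(0))\subset(0,2/a),\qquad \langle s\rangle=\min(s,1/s).
\]

\begin{lemma}\label{mass}
The density of $\mu_N$ converges to $s^{\alpha-1}$ locally uniformly on $(0,\infty)$. There are an integer $\kappa\geq1$ and constants $c_0,C_0>0$ such that, for large $N$,
\begin{equation}\label{below}
d\mu_N(s)\geq c_0\langle s\rangle^\kappa ds,
\end{equation}
and such that the measure $\nu_N=\mu_N+\sigma_N$ satisfies
\begin{equation}\label{above}
\int_{s\leq5/a}s^\kappa d\nu_N\leq C_0,\qquad
\int_{s\leq5/a}d\nu_N\leq C_0N^\kappa,\qquad
\int_{s>5/a}3^Ne^{-aNs/2}d\nu_N=O(e^{-cN}).
\end{equation}
\end{lemma}

\begin{proof}
The first claim is the uniform convergence theorem for regularly varying functions. Let $r=|\alpha-1|+1$. Potter's bounds provide $T$ such that
\[
\tfrac12\langle s\rangle^r\leq\rho(Ns)/\rho(N)\leq2\langle s\rangle^{-r}\qquad\text{whenever }N\geq T\text{ and }Ns\geq T.
\]
See \cite[Theorems 1.2.1 and 1.5.6]{BGT} for both facts. In particular $cN^{-r}\leq\rho(N)\leq CN^r$.

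Take $\kappa\geq\max(r,\beta)$. Then \eqref{below} holds for $Ns\geq T$. For $Ns<T$, Assumption \ref{ass} (2) bounds the density of $\mu_N$ from below by $c(Ns)^\kappa N^{-\kappa}=cs^\kappa$. Splitting at $s=T/N$ also gives
\[
\int s^\kappa e^{-s}d\mu_N\leq C,\qquad\int e^{-s}d\mu_N\leq CN^\kappa.
\]
By Proposition \ref{extremal} (b) with $x=1/N$, the same two bounds hold for $\sigma_N$. They imply \eqref{above}, because $3^Ne^{-aNs/2}\leq e^{-aNs/4}\leq e^{-cN}e^{-s}$ for $s>5/a$ and large $N$.
\end{proof}

\subsubsection{The critical frequency}

Since $N$ is even,
\begin{equation}\label{phase}
B(iy)=e^{-iNH_N(y)},\qquad H_N(y)=\int_0^yh_N(u)\,du.
\end{equation}
Every derivative of $H_N$ is bounded on $\R$, uniformly in $N$. Let $y(s)$ and $y_N(s)$ be the inverses of $h$ and $h_N$ on $(0,\infty)$, and put
\[
S_N(s)=s\,y_N(s)-H_N(y_N(s)),\qquad\text{so that}\qquad S_N'(s)=y_N(s).
\]
On compact subsets of $J$ the functions $y_N$ converge to $y$ with all derivatives. The number $y_N(s)$ is the critical frequency at the position $t=Ns$.

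Let $\A$ be the space of Schwartz functions $A$ on $\R$ that vanish to infinite order at $0$ and satisfy $A(-y)=\overline{A(y)}$. For $A\in\A$ define the real function
\[
I_A(t)=\frac1{2\pi}\int_\R B(iy)\,A(y)\,e^{iyt}\,dy.
\]
Integrals of this type represent the M\"untz--Legendre polynomials \cite{BEZ}, and Stef\'ansson \cite{Stef} analyzed those by stationary phase. The next lemma says that $I_A$ oscillates at the critical frequency.

\begin{lemma}\label{critical}
The following statements hold uniformly for $A$ in a bounded subset of $\A$.
\begin{itemize}
\item[{\rm (a)}] Uniformly for $s$ in compact subsets of $J$,
\[
\sqrt{2\pi N}\,I_A(Ns)=2\re\left[\frac{A(y(s))}{|h'(y(s))|^{1/2}}\,e^{i(NS_N(s)+\pi/4)}\right]+o(1).
\]
\item[{\rm (b)}] For every $L\geq1$ and $\varepsilon>0$ there is a compact interval $J_0\subset J$ such that, for large $N$,
\[
\sqrt{2\pi N}\,|I_A(Ns)|\leq\varepsilon\langle s\rangle^L+CN^{-L}(1+s)^{-L},\qquad s\in(0,\infty)\setminus J_0.
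\]
\end{itemize}
\end{lemma}

The second lemma concerns slower and faster waves. We call a sequence of Schwartz functions of $t$ \emph{negligible} if each of its Schwartz seminorms is $O(N^{-L})$ for every $L$.

\begin{lemma}\label{waves}
Let $\chi\in C_c^\infty(J)$ be complex valued and let $\delta>0$. Let $\varphi_N$ be real smooth functions on a fixed neighborhood of $\Supp(\chi)$, with each derivative bounded uniformly in $N$. Define $u$ by $u(Ns)=\chi(s)e^{iN\varphi_N(s)}$.
\begin{itemize}
\item[{\rm (a)}] If $h_N(\varphi_N'(s))\geq s+\delta$ on $\Supp(\chi)$, then for every $L$
\[
\int u(Ns)\,d(\mu_N-\sigma_N)(s)=O(N^{-L}).
\]
\item[{\rm (b)}] If $h_N(\varphi_N'(s))\leq s-\delta$ on $\Supp(\chi)$, then there is a Schwartz function $U$, vanishing on $(-\infty,0]$, such that $U-u$ is negligible and $|\widehat U(x)|\leq Ce^{-cN}|B(x)|$ on $[a,b]$.
\end{itemize}
The constants depend on $\varphi_N$ only through the bounds on its derivatives.
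\end{lemma}

We postpone both proofs to Section \ref{seclemmas}. Lemma \ref{waves} (a) with $\varphi_N=0$ already shows that
\begin{equation}\label{vague}
\sigma_N\longrightarrow s^{\alpha-1}ds\qquad\text{vaguely on }J.
\end{equation}

To produce amplitudes in $\A$ we use the damping factor
\[
e_\eta(z)=\exp\big\{-\eta\,(z^{1/2}+z^{-1/2})\big\},\qquad\eta>0.
\]
On the closed right half-plane it satisfies
\begin{equation}\label{damp}
|e_\eta(z)|\leq\exp\big\{-\eta\,(|z|^{1/2}+|z|^{-1/2})/\sqrt2\big\}\leq e^{-\sqrt2\,\eta},
\end{equation}
and it tends to $1$ uniformly on $[a,b]$ as $\eta\to0$. By \eqref{Dfactor}, the functions $e_\eta D$ and $e_\eta/D$ are bounded and holomorphic in $\HH$, and decay faster than any power at infinity. Their boundary values belong to $\A$.

\subsection{The upper bound}

\begin{proposition}\label{upper}
We have $\displaystyle\limsup_{N\to\infty}\ \sup_{x\in[a,b]\setminus X}R_N(x)\leq1$.
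\end{proposition}

\begin{proof}
Fix $\eta>0$ and put $F=e_\eta/D$. For $x\in[a,b]\setminus X$ let
\[
A(y)=\frac{F(-iy)}{x^2+y^2},\qquad\text{so that}\qquad
I_A(t)=\frac1{2\pi i}\int_{i\R}\frac{B(z)F(-z)}{x^2-z^2}\,e^{zt}\,dz.
\]
These amplitudes form a bounded subset of $\A$.

For $t>0$ we close the contour in the left half-plane. The poles there are at $-x$ and at the $-x_j$, and $B(-x)=1/B(x)$. Hence
\begin{equation}\label{residue}
I_A(t)=\frac{F(x)}{2xB(x)}\,e^{-xt}+\sum_{j=1}^Nd_je^{-x_jt}
\end{equation}
for some coefficients $d_j$. If instead we move the contour to the line $\re z=-a/2$, where $|B|\leq3^N$, we get
\begin{equation}\label{tail}
|I_A(t)|\leq C\,3^Ne^{-at/2}.
\end{equation}

Integrate \eqref{residue} against $\mu-\sigma$. The terms $e^{-x_jt}$ drop out by the interpolation conditions. With $W_N(s)=\sqrt{2\pi N}\,I_A(Ns)$, the result reads
\begin{equation}\label{identity}
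e_\eta(x)\,R_N(x)=\frac x\pi\int W_N\,d(\mu_N-\sigma_N).
\end{equation}

Let $\varepsilon>0$, and take $J_0$ from Lemma \ref{critical} (b) with $L=\kappa+1$. We use that lemma for $s\leq5/a$ and \eqref{tail} for $s>5/a$. Then \eqref{above} gives
\[
\int_{(0,\infty)\setminus J_0}|W_N|\,d\nu_N\leq C_0\varepsilon+o(1).
\]

On $J_0$ we use Lemma \ref{critical} (a). The density of $\mu_N$ converges uniformly there, and $S_N'$ is bounded away from zero. One integration by parts gives $\int_{J_0}W_N\,d\mu_N=o(1)$.

For the remaining term we use the positivity of $\sigma_N$, the convergence \eqref{vague}, and the substitution $s=h(y)$:
\begin{align*}
\int_{J_0}|W_N|\,d\sigma_N
&\leq2\int_J\frac{|A(y(s))|}{|h'(y(s))|^{1/2}}\,s^{\alpha-1}ds+o(1)\\
&=2\int_0^\infty|A(y)|\,m(y)\,dy+o(1)
\ \leq\ 2\int_0^\infty\frac{dy}{x^2+y^2}+o(1)=\frac\pi x+o(1).
\end{align*}
All the error terms are uniform in $x$. Insert these three estimates in \eqref{identity}, and let first $\varepsilon$ and then $\eta$ tend to zero.
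\end{proof}

\subsection{The lower bound}\label{seclower}

\begin{proposition}\label{lower}
We have $\displaystyle\liminf_{N\to\infty}\ \inf_{x\in[a,b]\setminus X}R_N(x)\geq1$.
\end{proposition}

\begin{proof}
Fix $\eta>0$. We construct a competitor $\tau$ for Proposition \ref{extremal} (a) in three steps.

\paragraph{Step 1 (The critical wave).}
Let $A(y)=e_\eta(iy)D(iy)$. The function $Be_\eta D$ is holomorphic and rapidly decreasing in $\HH$. Hence $I_A$ vanishes on $(-\infty,0]$ and
\begin{equation}\label{transform}
\widehat{I_A}(x)=B(x)\,e_\eta(x)\,D(x),\qquad x>0.
\end{equation}
For $s\in J$ put
\[
\omega_N(s)=\frac{A(y(s))}{m(y(s))}\,e^{i(NS_N(s)+\pi/4)}.
\]
Its modulus is $|e_\eta(iy(s))|$ and does not depend on $N$. By \eqref{damp} this modulus is at most $r_0=e^{-\sqrt2\eta}<1$, and it tends to zero at both ends of $J$. Lemma \ref{critical} (a) says that
\begin{equation}\label{bulk}
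\sqrt{2\pi N}\,I_A(Ns)=2s^{\alpha-1}\re\omega_N(s)+o(1)
\end{equation}
locally uniformly on $J$.

Apply Lemma \ref{critical} (b) with $L=2\kappa+1$ and $\varepsilon=c_0/4$. Enlarge $J_0$ so that $|\omega_N|\leq1/10$ on $J\setminus J_0$. We claim that for large $N$
\begin{equation}\label{outside}
\sqrt{2\pi N}\,|I_A(Ns)|\leq\tfrac12c_0\langle s\rangle^\kappa,\qquad s\in(0,\infty)\setminus J_0.
\end{equation}
For $s\geq N^{-2}$ this follows from the lemma, since $N^{-L}(1+s)^{-L}\leq N^{-1}\langle s\rangle^\kappa$ there.

For $s<N^{-2}$ we use Taylor's formula at the origin. Each derivative of $I_A$ is bounded uniformly in $N$, because $|B(iy)|=1$, and vanishes at $0$. Hence $|I_A(Ns)|\leq C(Ns)^{2\kappa+1}\leq CN^{-1}s^\kappa$, and \eqref{outside} follows.

\paragraph{Step 2 (Higher harmonics).}
The wave \eqref{bulk} can be almost twice as large as the density of $\mu_N$, so subtracting it alone would destroy positivity. We complete it to a Poisson kernel. For $|\omega|\leq r_0$,
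\[
1+2\re\sum_{k=1}^\infty(-\omega)^k=\re\frac{1-\omega}{1+\omega}\geq\frac{1-r_0}{1+r_0}.
\]
Choose $M\geq2$ so large that the left-hand side, truncated at $k=M$, is at least half of this lower bound for all such $\omega$.

Let $\chi\in C_c^\infty(J)$ satisfy $0\leq\chi\leq1$ and $\chi=1$ on $J_0$. Define
\[
u_k(Ns)=\chi(s)\,s^{\alpha-1}\big(-\omega_N(s)\big)^k,\qquad2\leq k\leq M.
\]
These functions have the form considered in Lemma \ref{waves}, with $\varphi_N=kS_N$. Since $h$ is strictly decreasing, there is $\delta>0$ such that $h_N(ky_N(s))\leq s-\delta$ on $\Supp(\chi)$ for large $N$. Let $U_k$ be the functions given by Lemma \ref{waves} (b), and set
\[
g(t)=\sqrt{2\pi N}\,I_A(t)-2\re\sum_{k=2}^MU_k(t),\qquad d\tau(t)=d\mu(t)-\rho(N)\,g(t)\,dt.
\]
By \eqref{transform},
\begin{equation}\label{tauhat}
f(x)-\hat\tau(x)=\rho(N)\,B(x)\Big(\sqrt{2\pi N}\,e_\eta(x)D(x)+O(e^{-cN})\Big),\qquad x\in[a,b].
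\end{equation}
In particular $\hat\tau$ agrees exactly with $f$ on $X$.

\paragraph{Step 3 (Positivity).}
We must show that $d\mu_N(s)\geq g(Ns)\,ds$ for large $N$. Each difference $U_k-u_k$ is negligible and vanishes on $(-\infty,0]$. It is therefore $O(N^{-L}\langle t\rangle^\kappa)$ for every $L$. At $t=Ns$ this is $o(\langle s\rangle^\kappa)$, uniformly in $s>0$.

Outside $\Supp(\chi)$ the functions $u_k$ vanish, and the required inequality follows from \eqref{below} and \eqref{outside}. On $\Supp(\chi)$, by \eqref{bulk}, the density of $d\mu_N(s)-g(Ns)\,ds$ is
\[
s^{\alpha-1}\left(1-2\re\omega_N+2\chi\re\sum_{k=2}^M(-\omega_N)^k\right)+o(1).
\]
On $J_0$ the bracket is bounded below by a positive constant, by the choice of $M$. Elsewhere it is at least $1-2\sum_{k\geq1}10^{-k}=7/9$. Thus $\tau$ is a positive measure for large $N$.

Proposition \ref{extremal} (a) and \eqref{tauhat} now give $R_N(x)\geq e_\eta(x)+o(1)$, uniformly in $x$. It remains to let $\eta\to0$.
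\end{proof}

Propositions \ref{upper} and \ref{lower} prove \eqref{goal}, and hence Theorem \ref{general} (a).

\subsection{Proof of Theorem \ref{general} (b)}

We use a dimension count in the manner of Landau \cite{La}. Let $I=[s_0,s_0+\ell]\subset J$ and $0<y_0<y(s_0+\ell)$, and put $M=\lfloor N\ell y_0/(2\pi)\rfloor$. Fix $\varepsilon>0$. We claim that, for large $N$, at least $(1-2\varepsilon)M$ of the points $t_k/N$ lie in $I$.

Suppose that this fails. In the span of the functions $e^{2\pi ijs/\ell}$, $0\leq j<M$, consider the subspace of functions that vanish at all the points $t_k/N\in I$. Its dimension exceeds $2\varepsilon M$. If $(G_i)$ is an orthonormal basis of this subspace in $L^2(I,ds/\ell)$, then $\sum_i|G_i|^2\leq M$.

Choose a smooth $\chi$, supported in $I$, with $0\leq\chi\leq1$ and $\int_I(1-\chi)\,ds\leq\varepsilon\ell$. Then $\sum_i\int_I(1-\chi)|G_i|^2ds\leq\varepsilon\ell M$. So one of the basis functions, say $G$, satisfies $\int\chi|G|^2ds\geq\ell/2$. It follows that
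\begin{equation}\label{contra}
\int\chi|G|^2d\sigma_N=0,\qquad\int\chi|G|^2d\mu_N\geq c.
\end{equation}

On the other hand, $\chi|G|^2$ is a combination of at most $M^2$ functions $\chi(s)e^{iN\xi s}$ with $|\xi|\leq y_0$, and the coefficients have modulus at most $1$. For large $N$ we have $h_N(\xi)\geq h_N(y_0)\geq s_0+\ell+\delta$ with a fixed $\delta>0$. By Lemma \ref{waves} (a), the two integrals in \eqref{contra} differ by $o(1)$. This contradiction proves the claim.

Since $N=2n$, the proportion of the points $t_k/N$ that lie in $I$ has lower limit at least $\ell\,y(s_0+\ell)/\pi$. Summing over short disjoint intervals, we find that the proportion in any open interval $I'\subset J$ has lower limit at least $\frac1\pi\int_{I'}y(s)\,ds$. Finally
\[
\frac1\pi\int_Jy(s)\,ds=\frac1\pi\int_0^\infty h(y)\,dy=1,
\]
so these lower bounds account for the whole mass. Weak convergence follows. \qed

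\subsection{Proofs of Lemmas \ref{critical} and \ref{waves}}\label{seclemmas}

We use the standard estimates for oscillatory integrals with no stationary point or with a nondegenerate one \cite[Theorems 7.7.1 and 7.7.5]{Ho}. We also use van der Corput's bound \cite[Chapter VIII]{Stein}: if $|\phi''|\geq\theta>0$ on an interval containing the support of $G$, then
\[
\left|\int Ge^{iN\phi}\right|\leq C(N\theta)^{-1/2}\|G'\|_{L^1}.
\]

\begin{proof}[Proof of Lemma \ref{critical}]
By \eqref{phase} and the symmetry of $A$,
\[
I_A(Ns)=\frac1\pi\re\int_0^\infty A(y)\,e^{iN(sy-H_N(y))}dy.
\]
For $s$ in a compact subset of $J$, the phase has the single stationary point $y_N(s)$, where its second derivative is $|h_N'(y_N(s))|\geq c$. Outside a fixed neighborhood of this point its first derivative is bounded away from zero. The stationary phase formula and the convergence $h_N\to h$ give (a).

For (b), use a smooth dyadic partition of unity to write $A=\sum_{j\in\mathbb Z}A_j$ on $(0,\infty)$, with $A_j$ supported in $[2^{j-1},2^{j+1}]$. Since $A$ is flat at $0$ and rapidly decreasing, each derivative of $A_j$ is $O(2^{-M|j|})$ for every $M$. Let $T_j(s)$ be the contribution of $A_j$ to $\sqrt{2\pi N}\,I_A(Ns)$, and put
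\[
\Delta_j=[\,h_N(2^{j+2}),\,h_N(2^{j-2})\,].
\]

If $s\notin\Delta_j$, then \eqref{hbounds} gives $|s-h_N(y)|\geq c\,2^{-2|j|}(1+s)$ on the support of $A_j$. Repeated integration by parts yields
\[
|T_j(s)|\leq C\,2^{-|j|}N^{-L}(1+s)^{-L}.
\]

If $s\in\Delta_j$, then $\langle s\rangle\geq c\,2^{-2|j|}$. By \eqref{hbounds} we have $|h_N'|\geq c\,2^{-3|j|}$ on the support of $A_j$. Van der Corput's bound gives $|T_j(s)|=O(2^{-M|j|})$ for every $M$, and so
\[
|T_j(s)|\leq C\,2^{-|j|}\langle s\rangle^L.
\]

Take $J_0=[h(2^{j_0+3}),h(2^{-j_0-3})]$. For large $N$ this interval contains every $\Delta_j$ with $|j|\leq j_0$. For $s\notin J_0$ the terms of the second kind therefore add up to at most $C2^{-j_0}\langle s\rangle^L$, with $C$ independent of $j_0$. Choosing $j_0$ large proves (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{waves}]
Define an operator $\B$ on Schwartz functions by $\widehat{\B v}=B\hat v$ on the imaginary axis. The $j$-th derivatives of $B(iy)^{\pm1}$ are $O(N^j)$. Hence $\B$ and $\B^{-1}$ preserve negligible sequences. They also preserve sequences whose seminorms grow at most polynomially in $N$.

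Let $v=\B^{-1}u$. By \eqref{phase},
\[
v(Ns')=\frac N{2\pi}\iint\chi(s)\,e^{iN\left(\varphi_N(s)+y(s'-s)+H_N(y)\right)}\,ds\,dy.
\]
Insert a fixed smooth cutoff in $y$ with compact support, equal to $1$ within distance $1$ of all the values of $\varphi_N'$. Integration by parts in $s$ shows that the discarded part of $\hat u(iy)$ is negligible, and so is its contribution to $v$.

In the remaining integral, the gradient of the phase with respect to $(s,y)$ is
\[
\big(\varphi_N'(s)-y,\ \ s'-s+h_N(y)\big).
\]
It vanishes only if $s'=s-h_N(\varphi_N'(s))$. The functions $h_N$ are uniformly Lipschitz. So the norm of the gradient is at least $c(1+|s'|)$ for $s'\geq-\delta/2$ in case (a), and for $s'\leq\delta/2$ in case (b). In these ranges, $v$ and all its derivatives are $O((N+|t|)^{-L})$ at $t=Ns'$, for every $L$.

Fix a smooth function $\psi$ with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[1,\infty)$.

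(a) Put $v_-(t)=\psi(-t)v(t)$ and $Z=\B v_-$. Then $v-v_-$ is negligible, and so is $u-Z$. The function $v_-$ is smooth and supported in $(-\infty,0]$. Its transform is therefore holomorphic for $\re z<0$, and it is $O(N^C(1+|z|)^{-2})$ for $\re z\leq0$.

The contour shifts that gave \eqref{residue} and \eqref{tail} show that, for $t>0$, the function $Z$ is a linear combination of the $e^{-x_jt}$ and satisfies $|Z(t)|\leq CN^C3^Ne^{-at/2}$. Thus $\int Z\,d(\mu-\sigma)=0$, and we may replace $u$ by $u-Z$ in the integral to be estimated. At $t=Ns$ this difference is $O(N^{-L})$ for every $L$, and it equals $-Z$ for $s>5/a$. The claim follows from \eqref{above}.

(b) Put $v_+(t)=\psi(t-\delta N/4)v(t)$ and $U=\B v_+$. Again $U-u$ is negligible. The function $B\hat v_+$ is holomorphic and rapidly decreasing in $\HH$. Hence $U$ vanishes on $(-\infty,0]$, and $\widehat U=B\hat v_+$ in $\HH$. Since $v_+$ is supported in $[\delta N/4,\infty)$, we have $|\hat v_+(x)|\leq CN^Ce^{-a\delta N/4}$ for $x\geq a$.
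\end{proof}

This completes the proof of Theorem \ref{general}.

\end{document}
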